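\documentclass[12pt,a4paper]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\cG{\mathcal{G}}
\def\hh{\mathfrak{h}}
\def\ZZ{\mathbb{Z}}
\def\QQ{\mathbb{Q}}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\bt{\mathbf{t}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[The delta invariant of curves on rational surfaces]
{The delta invariant of curves on rational surfaces:\\ an elementary approach}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cogolludo-Agust\'in, L\'aszl\'o, Mart\'in-Morales and N\'emethi identified the delta
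invariant of a reduced curve on a rational surface singularity with its
$\kappa$-invariant, with a finite sum of coefficients of the topological Poincar\'e
series, and with a difference of two values of the Riemann--Roch function.
We give a short proof of their theorem, using restriction sequences, Riemann--Roch on
$\PP^1$ and inclusion--exclusion. The identity of Campillo, Delgado and Gusein-Zade,
on which the earlier proofs rely, is proved along the way.
\end{abstract}

\maketitle

\section{Introduction}

The delta invariant is an analytic invariant of an abstract curve germ. When the curve
lies on a rational surface singularity, it can nevertheless be computed from the embedded
resolution graph, and in more than one way. This is the main theorem of \cite{II}.
The purpose of this note is to prove that theorem by elementary means.

\subsection{}
Let $(C,0)$ be a reduced curve germ on a rational complex surface singularity $(X,0)$.
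Fix a good embedded resolution $\pi:\tilde X\to X$ of the pair, with non-empty exceptional
curve $E=\bigcup_{v\in V}E_v$ and dual graph $\Gamma$. Write
$\pi^*C=\widetilde C+\ell'_C$, where $\widetilde C$ is the strict transform and the rational
cycle $\ell'_C$ satisfies $(\widetilde C+\ell'_C,E_v)=0$ for all $v$.
Let $I_C$ be the set of $v$ for which $E_v$ meets $\widetilde C$.

We use the notation of \cite{II}, which is recalled in section~\ref{sec:prelim}.
Thus $Z_K$ is the canonical cycle, $\chi$ is the Riemann--Roch function, and $s_h$ is the
least anti-nef cycle of class $h$. For $I\subset V$, let $\hh_I$ be the equivariant Hilbert
function of the filtration by orders along the curves $E_v$, $v\in I$, and let $Q_I$ be the
corresponding counting function of the topological Poincar\'e series. We omit the index
when $I=V$. The analytic, reduced and topological $\kappa$-invariants are
\[
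\kappa_X(C)=\hh(Z_K+\ell'_C),\qquad
\kappa_{X,I}(\ell'_C)=\hh_I(Z_K+\ell'_C),\qquad
\kappa_{\Gamma,I}(\ell'_C)=Q_I(Z_K+\ell'_C).
\]
Blache's Riemann--Roch correction term \cite{Blache} is given on reduced curves by
\begin{equation}\label{eq:A}
A_{X,0}(C)=\chi(-\ell'_C)-\delta(C).
\end{equation}

\begin{thm}[\cite{I,II}]\label{thm:main}
Let $C$ be a reduced curve germ on a rational surface singularity $(X,0)$, and let
$I_C\subset I\subset V$. Then
\begin{enumerate}
\item $\delta(C)=\kappa_{\Gamma,I}(\ell'_C)=\kappa_{X,I}(\ell'_C)=\kappa_X(C)
=\chi(Z_K+\ell'_C)-\chi(s_{[Z_K+\ell'_C]})$;
\item $A_{X,0}(C)=\chi(s_{[Z_K+\ell'_C]})=\chi(s_{[-\ell'_C]})$.
\end{enumerate}
\end{thm}

The case $I=I_C$ contains \cite[Theorem 6.1]{II}. Several branches of $\widetilde C$ are
allowed to meet the same component $E_v$.

\subsection{Motivation}
The formula $\delta(C)=\chi(-\ell'_C)-\chi(s_{[-\ell'_C]})$ goes back, in different
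notation, to Giraud \cite[Corollary 3.7.2]{Giraud}; see also \cite[Theorem 6.3]{Bondil}.
For the whole theorem we know of two routes.

The proof in \cite{II} (see also \cite{II'}) passes through the Poincar\'e series of the
subcurves of $C$, periodic constants, a twisted Ehrhart-type duality and a surgery formula.

The shorter route starts from \cite{I}, which proves the equalities that do not involve $I$.
It uses generalized Laufer sequences, Serre duality, two forms of
Grauert--Riemenschneider vanishing, Lipman's vanishing, and one further vanishing theorem
needed for $\chi(s_h)=\chi(s_{[Z_K]-h})$. This method was recently extended to
$\QQ$-Gorenstein germs in \cite{BLN}. The passage to $I$ is then made in
\cite[Theorem 3.7]{II}, by another application of vanishing and Serre duality.

Both routes also require the CDGZ-identity, which equates the analytic and topological
Poincar\'e series. It was proved in \cite{CDG,CDG2} by integration with respect to the Euler
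characteristic, and in \cite{NemPS} by an analysis of Laufer sequences.

\subsection{Main results}
Our contribution is a proof of Theorem~\ref{thm:main} in three short parts.

\medskip
{\bf Part I}. For every $x$ in the dual lattice one has
\begin{equation}\label{eq:key}
\hh(x)+h^1(\cO(-x))=\chi(x)-\chi(s_{[x]}).
\end{equation}
This identity is essentially in \cite[\S4.2]{NemPS}. We exploit the fact that both terms on
the left are non-negative. It shows that $s_h$ minimizes $\chi$ in its class, as is known
from \cite{NemOSZ}. The equality $\chi(s_h)=\chi(s_{[Z_K]-h})$ is then just the symmetry of
the quadratic function $\chi$. The same positivity, through one chain of inequalities,
computes $\kappa_X$ and $\kappa_{X,I}$ simultaneously. These two arguments take the place of
all uses of Serre duality and of Grauert--Riemenschneider vanishing.

\medskip
{\bf Part II}. We prove the CDGZ-identity in the form $Q_I=\hh_I$. The proof is a dimension
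count: we cut $E$ at a node, and an alternating sum of dimensions factors into the
contributions of the two halves.

\medskip
{\bf Part III}. At $x=-\ell'_C$ the left side of \eqref{eq:key} is $0+\delta(C)$. Together
with Parts I and II this gives the theorem.

\medskip
To our knowledge, the two arguments just described in Part I and the dimension count of
Part II have not appeared in this form. No result of \cite{I,II} is assumed. The auxiliary
Theorems 4.1 and 5.4 of \cite{II} (on abstract curves and on twisted duality) hold beyond
the rational setting; they are not needed here, and we do not reprove them.

\subsection{Organization}
Section~\ref{sec:prelim} fixes the definitions. Sections~\ref{sec:hilb}, \ref{sec:count}
and \ref{sec:curves} contain Parts I, II and III. Section~\ref{sec:ex} gives an example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices}
Since $X$ is rational, $\Gamma$ is a tree and each $E_v$ is a copy of $\PP^1$ \cite{Artin}.
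Put $L=\bigoplus_v\ZZ E_v$ and $L'=\bigoplus_v\ZZ E_v^*\subset L\otimes\QQ$, where
$(E_u^*,E_v)=-\delta_{uv}$. The class of $x\in L'$ in the finite group $H=L'/L$ is $[x]$,
and $L'_h$ is the set of cycles of class $h$. We write $x=\sum_v x_vE_v$; the symbols
$\geq$, $\min$, $\max$ and $x|_I$ refer to these coordinates. For $J\subset V$ set
$E_J=\sum_{v\in J}E_v$.

The cycle $Z_K\in L'$ is defined by $(Z_K,E_v)=(E_v,E_v)+2$, and $\chi(x)=-(x,x-Z_K)/2$.
Hence
\begin{equation}\label{eq:chi}
\chi(E_v)=1,\qquad \chi(x+y)=\chi(x)+\chi(y)-(x,y),\qquad \chi(Z_K-x)=\chi(x).
\end{equation}

\subsection{The Lipman cone}
Let $\cS'=\{y\in L' : (y,E_v)\leq 0\text{ for all }v\}=\sum_v\ZZ_{\geq0}E_v^*$ and
$\cS'_h=\cS'\cap L'_h$. The intersection form is negative definite and $\Gamma$ is
connected, so all coordinates of each $E_v^*$ are positive. Therefore the elements of $\cS'$
are effective, and
\begin{equation}\label{eq:finite}
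\{y\in\cS' : y\not\geq x\}\ \text{ is finite for every }x\in L'.
\end{equation}

For $x\in L'_h$ and $I\subset V$, the set $\{y\in\cS'_h : y|_I\geq x|_I\}$ has a least
element $s_I(x)$. Indeed, it contains $x+N\sum_vE_v^*$ for large multiples $N$ of $|H|$, and
it is discrete and bounded below. It is also closed under $\min$, because $y_v\leq y'_v$
implies $(\min\{y,y'\},E_v)\leq(y,E_v)$. For $I=\emptyset$ this defines $s_h=\min\cS'_h$.
Note that $s_0=0$.

\subsection{The Hilbert function}
We regard $\tilde X$ as a germ along $E$ and write $H^i(\cG)=(R^i\pi_*\cG)_0$ for a coherent
sheaf $\cG$. Then $H^2(\cG)=0$, and $H^1(\cG)$ has finite dimension $h^1(\cG)$, which is zero
if the support of $\cG$ meets $E$ in a finite set. Rationality means that $H^1(\cO)=0$,
where $\cO=\cO_{\tilde X}$. By the exponential sequence, a line bundle on $\tilde X$ is
determined by its degrees on the $E_v$, and these degrees can be arbitrary.
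For $x\in L'$ let $\cO(-x)$ be the line bundle with degrees $-(x,E_v)$.

Let $r_h\in L'_h$ be the cycle with coordinates in $[0,1)$. Let $M_h$ be the space of
meromorphic sections of $\cO(-r_h)$ with poles only along $E$. For $0\neq f\in M_h$ let
$\ord f\in L'_h$ be $r_h$ plus the exceptional part of the divisor of $f$, and put
$\ord 0=\infty$. For $x\in L'_h$ we have
\[
F(x):=\{f\in M_h : \ord f\geq x\}=H^0(\cO(-x)).
\]
A non-zero $f$ is a section of $\cO(-\ord f)$ that vanishes identically on no $E_v$, so
$\ord f\in\cS'_h$. In particular $F(x)=M_h$ whenever $x\leq s_h$. Define
\[
\hh(x)=\dim M_h/F(x),\qquad
\hh_I(x)=\dim M_h/\{f\in M_h : (\ord f)|_I\geq x|_I\}.
\]
These are the Hilbert functions of \cite{II}. There they are phrased on the universal abelian
cover $(Y,0)$: the space $M_h=H^0(\cO(-r_h))$ is the $h$-eigenspace of $\cO_{Y,0}$, and the
pull-back of $\ord f$ is the exceptional part of the divisor of the corresponding function
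(see \cite[\S4.2]{NemPS} and \cite{Okuma}). The cover plays no other role.

\subsection{Counting functions}
The topological Poincar\'e series is the expansion, in the variables $u_v=\bt^{E_v^*}$, of
\[
Z(\bt)=\prod_{v\in V}(1-\bt^{E_v^*})^{\val(v)-2}=\sum_{y\in L'}z(y)\bt^y,
\]
where $\val(v)$ is the valence of $v$ in $\Gamma$. Thus $z(y)=0$ for $y\notin\cS'$.
For $x\in L'_h$ put
\[
Q_I(x)=\sum_{y\in L'_h,\ y|_I\not\geq x|_I}z(y),\qquad Q(x)=Q_V(x).
\]
The sum is finite by \eqref{eq:finite}; it is denoted by $Q_{h,I}(x)$ in \cite{II}.

For $y\in\cS'_h$ the conditions $y|_I\geq x|_I$ and $y\geq s_I(x)$ are equivalent.
Since both the orders of sections and the support of $z$ lie in $\cS'$, we get
\begin{equation}\label{eq:red}
\hh_I(x)=\hh(s_I(x)),\qquad Q_I(x)=Q(s_I(x)).
\end{equation}

\section{The Hilbert function and the minimum of \texorpdfstring{$\chi$}{chi}}
\label{sec:hilb}

\subsection{The formula}
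We begin with Lipman's vanishing \cite{Lipman} and a variant of it, with the standard proof.

\begin{lemma}\label{lem:van}
If $x\in\cS'$, then $H^1(\cO(-x))=H^1(\cO(-x-E))=0$.
\end{lemma}

\begin{proof}
The case $x=0$ holds because $H^1(\cO)=0$ and $H^0(\cO)\to H^0(\cO_E)=\CC$ is onto.
In general $\cO(-x)\simeq\cO(D)$, where $D$ consists of $-(x,E_v)$ small discs transversal
to $E_v$, for each $v$. For any line bundle $\cM$ the quotient $\cM(D)/\cM$ is supported on
$D$, so $H^1(\cM)\to H^1(\cM(D))$ is onto. Take $\cM=\cO$ and $\cM=\cO(-E)$.
\end{proof}

\begin{prop}\label{prop:key}
Identity \eqref{eq:key} holds for every $x\in L'$.
\end{prop}

\begin{proof}
Restriction to $E_v$ gives the exact sequence
\begin{multline*}
0\to F(x)/F(x+E_v)\to H^0(\cO_{E_v}(-x))\to H^1(\cO(-x-E_v))\\
\to H^1(\cO(-x))\to H^1(\cO_{E_v}(-x))\to0.
\end{multline*}
So, on passing from $x$ to $x+E_v$, the left side of \eqref{eq:key} changes by the Euler
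characteristic of $\cO_{E_v}(-x)$, which is $1-(x,E_v)$. By \eqref{eq:chi} the right side
changes by the same amount. Both sides vanish at $x=s_h$, by Lemma~\ref{lem:van}.
Hence they are finite and equal on all of $L'_h$.
\end{proof}

\subsection{Consequences of positivity}

\begin{cor}\label{cor:min}
For every $h\in H$ one has $\chi(s_h)=\min_{x\in L'_h}\chi(x)$. In particular,
$\chi\geq0$ on $L$, and $\chi(s_h)=\chi(s_{[Z_K]-h})$.
\end{cor}

\begin{proof}
The left side of \eqref{eq:key} is non-negative, which gives the first claim.
The second is the case $h=0$. For the third, $x\mapsto Z_K-x$ is a bijection
$L'_h\to L'_{[Z_K]-h}$ that preserves $\chi$.
\end{proof}

\begin{cor}\label{cor:kappa}
Let $x=Z_K+\ell'$, where $\ell'=\sum_{v\in I}a_vE_v^*$ with integers $a_v\geq0$. Then
\[
\hh_I(x)=\hh(x)=\chi(x)-\chi(s_{[x]}).
\]
\end{cor}

\begin{proof}
Put $h=[x]$ and $s=s_I(x)=x+\ell$. Then $\ell\in L$ and $\ell|_I\geq0$, so
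$-(\ell',\ell)=\sum_{v\in I}a_v\ell_v\geq0$. Also $\chi(-\ell)\geq0$ by
Corollary~\ref{cor:min}. Thus \eqref{eq:chi} gives
\[
\chi(s)=\chi(-\ell'-\ell)=\chi(-\ell')+\chi(-\ell)-(\ell',\ell)\geq\chi(-\ell')=\chi(x).
\]
Now use \eqref{eq:red}, then \eqref{eq:key} at $s$ (where $h^1$ vanishes by
Lemma~\ref{lem:van}), and finally \eqref{eq:key} at $x$:
\[
\hh(x)\ \geq\ \hh_I(x)=\hh(s)=\chi(s)-\chi(s_h)\ \geq\ \chi(x)-\chi(s_h)\ \geq\ \hh(x).
\]
Equality must hold throughout.
\end{proof}

\section{The counting function of the topological Poincar\'e series}\label{sec:count}

\subsection{Cutting at a node}
Let $T\subset V$ span a non-empty subtree of $\Gamma$, with valences $\val_T$, and put
\[
Z_T=\prod_{v\in T}(1-u_v)^{\val_T(v)-2}.
\]
Let $\cL$ be a line bundle on the reduced curve $E_T$. For $J\subset T$ let $W_J(\cL)$ be
the space of sections of $\cL$ that vanish identically on $E_J$. Set
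\[
w_J(\cL)=\dim W_J(\cL),\qquad p(\cL)=\sum_{J\subset T}(-1)^{|J|}w_J(\cL).
\]

\begin{lemma}\label{lem:cut}
Let $a_v\in\ZZ$ be the degree of $\cL$ on $E_v$. Then $p(\cL)$ is the coefficient of
$\prod_{v\in T} u_v^{a_v}$ in $Z_T$.
\end{lemma}

\begin{proof}
We use induction on $|T|$. If $T=\{v\}$, then $p(\cL)=\max\{a_v+1,0\}$, which is the
coefficient of $u_v^{a_v}$ in $(1-u_v)^{-2}$.

Otherwise choose a node $P=E_{v_1}\cap E_{v_2}$ of $E_T$. Removing the corresponding edge
splits $T$ into subtrees $T_1\ni v_1$ and $T_2\ni v_2$, and
\begin{equation}\label{eq:splice}
Z_T=(1-u_{v_1})Z_{T_1}\cdot(1-u_{v_2})Z_{T_2}.
\end{equation}
Write $\cL_i=\cL|_{E_{T_i}}$ and $J_i=J\cap T_i$. The point $P$ is smooth on $E_{T_i}$, and
\[
\epsilon_i(J_i):=w_{J_i}(\cL_i)-w_{J_i}(\cL_i(-P))
\]
equals $1$ if some element of $W_{J_i}(\cL_i)$ is non-zero at $P$, and $0$ otherwise.

A section of $\cL$ is a pair of sections of $\cL_1$ and $\cL_2$ with the same value at $P$.
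The elements of $W_J(\cL)$ that vanish at $P$ form the subspace
$W_{J_1}(\cL_1(-P))\oplus W_{J_2}(\cL_2(-P))$. This subspace has codimension one if
$\epsilon_1(J_1)=\epsilon_2(J_2)=1$, and codimension zero otherwise. Hence
\[
w_J(\cL)=w_{J_1}(\cL_1(-P))+w_{J_2}(\cL_2(-P))+\epsilon_1(J_1)\,\epsilon_2(J_2).
\]
The first term does not depend on $J_2$ and the second does not depend on $J_1$, so both
cancel in the alternating sum over $J$. What remains is
\[
p(\cL)=\big(p(\cL_1)-p(\cL_1(-P))\big)\big(p(\cL_2)-p(\cL_2(-P))\big).
\]
By induction the $i$-th factor is the coefficient of $\prod_{v\in T_i}u_v^{a_v}$ in
$(1-u_{v_i})Z_{T_i}$. Now apply \eqref{eq:splice}.
\end{proof}

\begin{rem}
The number $p(\cL)$ is the Euler characteristic of the complement of the subspaces
$\PP W_{\{v\}}(\cL)$ in $\PP H^0(\cL)$. In that language the statement of the lemma is known;
see \cite{NemArr}, and compare \cite{CDG} and \cite[\S3.5]{NN}. A related induction, which
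removes an end vertex and follows Laufer sequences, appears in \cite[\S3.3]{NemPS}.
\end{rem}

\subsection{The CDGZ-identity}
For a function $g:L'_h\to\ZZ$ put
\[
\Delta g(y)=\sum_{J\subset V}(-1)^{|J|}g(y+E_J).
\]
We use two evident properties of this product of difference operators.
\begin{enumerate}
\item[(a)] If there is a $v$ with $g(y+E_J)=g(y+E_J+E_v)$ for all $J\not\ni v$, then
$\Delta g(y)=0$.
\item[(b)] If $g(y)\neq0$ for only finitely many $y\geq y_0$, then
$\sum_{y\geq y_0}\Delta g(y)=g(y_0)$, since the sum telescopes in each coordinate.
\end{enumerate}

\begin{thm}[\cite{CDG,CDG2,NemPS}]\label{thm:CDGZ}
One has $Q_I(x)=\hh_I(x)$ for all $x\in L'$ and $I\subset V$.
\end{thm}

\begin{proof}
We first show that
\begin{equation}\label{eq:PZ}
z(y)=-\Delta\hh(y)\qquad\text{for all }y\in L'.
\end{equation}
Suppose that $y\in\cS'$, and let $\cL=\cO_E(-y)$. By Lemma~\ref{lem:van} the restriction
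$F(y)\to H^0(\cL)$ is onto. Its kernel is $F(y+E)$, and the preimage of $W_J(\cL)$ is
$F(y+E_J)$. So $w_J(\cL)=\hh(y+E)-\hh(y+E_J)$, and Lemma~\ref{lem:cut} with $T=V$ gives
\eqref{eq:PZ}. Suppose instead that $(y,E_v)>0$ for some $v$. For $J\not\ni v$ the bundle
$\cO(-y-E_J)$ has negative degree on $E_v$, so $F(y+E_J)=F(y+E_J+E_v)$.
By (a), $\Delta\hh(y)=0=z(y)$.

It remains to sum \eqref{eq:PZ}, as in the inversion formula of \cite[\S4.1]{NemPS}.
By \eqref{eq:red} we may take $I=V$. Let $h=[x]$, and for $y\in L'_h$ put
\[
g(y)=\dim\frac{F(y)}{F(y)\cap F(x)}=\hh(\max\{x,y\})-\hh(y).
\]
If $g(y)\neq0$, then $y\leq\ord f$ for some $f\in M_h$ with $\ord f\not\geq x$.
By \eqref{eq:finite} this happens for only finitely many $y\geq s_h$.

If $y\geq x$, then $g(y+E_J)=0$ for all $J$, so $\Delta g(y)=0$. If $y\not\geq x$, choose $v$
with $y_v+1\leq x_v$. Adding $v$ to $J$ does not change $\max\{x,y+E_J\}$, so (a) and
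\eqref{eq:PZ} give $\Delta g(y)=-\Delta\hh(y)=z(y)$. Since $F(s_h)=M_h$, property (b) yields
\[
\hh(x)=g(s_h)=\sum_{y\in L'_h,\ y\geq s_h,\ y\not\geq x}z(y)=Q(x).\qedhere
\]
\end{proof}

\section{Application to invariants of curves}\label{sec:curves}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\ell'_C=\sum_{v\in I_C}(\widetilde C,E_v)E_v^*\in\cS'$. Comparing degrees shows that
$\cO(-\widetilde C)\simeq\cO(\ell'_C)$. As in \cite{I}, consider the exact sequence
\[
\cO_{X,0}=H^0(\cO)\to H^0(\cO_{\widetilde C})\to H^1(\cO(-\widetilde C))\to H^1(\cO)=0.
\]
The curve $\widetilde C$ is the normalization of $C$, and the image of the first map is
$\cO_{C,0}$. Hence $\delta(C)=h^1(\cO(\ell'_C))$. Moreover $\hh(-\ell'_C)=0$, because
$-\ell'_C\leq0\leq s_{[-\ell'_C]}$. So \eqref{eq:key} at $x=-\ell'_C$ reads
\[
\delta(C)=\chi(-\ell'_C)-\chi(s_{[-\ell'_C]}).
\]
By Corollary~\ref{cor:min}, $\chi(s_{[-\ell'_C]})=\chi(s_{[Z_K+\ell'_C]})$.
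In view of \eqref{eq:A}, this proves (2).

Since $\chi(-\ell'_C)=\chi(Z_K+\ell'_C)$, we also obtain
\[
\delta(C)=\chi(Z_K+\ell'_C)-\chi(s_{[Z_K+\ell'_C]}).
\]
By Corollary~\ref{cor:kappa} the right side equals both $\kappa_X(C)$ and
$\kappa_{X,I}(\ell'_C)$. By Theorem~\ref{thm:CDGZ} the latter equals
$\kappa_{\Gamma,I}(\ell'_C)$. This proves (1).
\end{proof}

\section{An example}\label{sec:ex}

We check the theorem on the quotient singularity of \cite[\S7.2]{II}. Its graph has a central
$(-3)$-curve $E_0$ meeting three $(-2)$-curves $E_1,E_2,E_3$. Here
$Z_K=E_0^*=\frac13(2E_0+E_1+E_2+E_3)$ and $\chi(kE_0^*)=k(k-1)/3$.
Let $\widetilde C$ consist of two disjoint discs transversal to $E_0$, so that
$\ell'_C=2E_0^*$ and $I_C=\{0\}$.

The cycle $x=Z_K+\ell'_C=3E_0^*$ is integral, so $s_{[x]}=0$ and
$\chi(x)-\chi(s_{[x]})=2$. On the other side, $s_{[-\ell'_C]}=E_0^*$ and $\chi(E_0^*)=0$,
as (2) predicts.

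To compute $Q_{I_C}(x)$ we list the integral cycles $y=\sum_va_vE_v^*\in\cS'$ with
$y_0<x_0=2$. They satisfy $3y_0=2a_0+a_1+a_2+a_3$ and $2y_i=y_0+a_i$ for $i=1,2,3$.
The only solutions are $y=0$ and $y=E_1^*+E_2^*+E_3^*$, and each has $z(y)=1$.
Thus $\kappa_{\Gamma,I_C}(\ell'_C)=2$, in agreement with (1), and $\delta(C)=2$.

\end{document}
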